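\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb}
\usepackage[a4paper,hmargin=28mm,vmargin=25mm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\ze}{\mathbf{0}}
\newcommand{\on}{\mathbf{1}}
\newcommand{\tO}{\widetilde{\Omega}}

\title[Aperiodic tiles of prime cardinality]{Aperiodic tiles of prime cardinality\\
in virtually abelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
In a finitely generated abelian group, every tile of prime cardinality has a
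periodic tiling, and an algorithm recognizes these tiles. We show that both
statements fail in finite extensions of such groups. For every $n\geq3$ and
all large $D$, the crystallographic group $\Z^D\rtimes\Sym(D)$ contains an
$n$-point tile with no periodic tiling, and no algorithm decides which
$n$-point sets tile this group. Three points is the least possible number.
For every $n\geq31$, the same conclusions hold in the direct product of
$\Z^2$ with a finite symmetric group. Here rank two is the least possible.
The proofs classify the tilings by a certain abelian subgroup that are
invariant under a product of symmetric groups. This invariance can be
enforced by changing one element of the tile.
\end{abstract}
\maketitle

\section{Introduction}

Let $A$ be a finite nonempty subset of a group $G$. A set $T\subset G$ is a
\emph{tiling} of $A$ if the sets $tA$, $t\in T$, partition $G$, that is, if
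\begin{equation}\label{eq:tiling}
\sum_{a\in A}1_T(ga^{-1})=1\qquad(g\in G).
\end{equation}
When such a set exists, $A$ is a \emph{tile}. A tiling is \emph{periodic} if
$HT=T$ for a subgroup $H$ of finite index. A tile is \emph{aperiodic} if none
of its tilings is periodic. We determine the cardinalities of aperiodic tiles
in finitely generated virtually abelian groups.

In an abelian group, the arithmetic of $|A|$ strongly restricts the tilings.
Newman \cite{Newman} characterized the integer tiles of prime-power
cardinality, and Hu--Wang--Wang--Zhu \cite{HWWZ} classified all their tilings
and periods. Szegedy \cite{Szegedy} proved that a tile whose cardinality is
prime or equal to four has a periodic tiling in every dimension. His
algorithms recognize these tiles in every finitely generated abelian group.

Write $\Z_n=\Z/n\Z$, and let
\[
\Gamma_D=\Z^D\rtimes\Sym(D)
\]
be the group generated by the integer translations and the coordinate
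permutations of $\mathbb{R}^D$. Our first theorem shows that, in these groups,
no cardinality above two forces periodicity.

\begin{theorem}\label{thm:three}
Let $n\geq3$. For every sufficiently large $D$, the following statements hold.
\begin{enumerate}
\item The group $\Gamma_D$ contains an aperiodic tile of cardinality $n$.
\item No algorithm decides whether a given $n$-point subset of $\Gamma_D$ is a
tile.
\end{enumerate}
A tile with at most two points in a finitely generated virtually abelian group
has a periodic tiling.
\end{theorem}

In particular, the smallest aperiodic tile in this class of groups has exactly
three points. In the second statement both the group and the cardinality are
fixed.

The next theorem keeps the translations central and their rank minimal.

\begin{theorem}\label{thm:plane}
Let $n\geq31$. For every sufficiently large $N$, the group $\Z^2\times\Sym(N)$
contains an aperiodic tile of cardinality $n$, and no algorithm decides whether
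a given $n$-point subset of this group is a tile.
\end{theorem}

Thus Szegedy's theorem on $\Z^2\times K$ fails for every prime $p\geq31$ when
the finite group $K$ may be nonabelian. The tilings of a tile in $\Z\times K$
form a nonempty one-dimensional shift of finite type, which has a periodic
point. So $\Z^2$ cannot be replaced by $\Z$.

The construction also applies to finite groups.

\begin{theorem}\label{thm:finite}
It is NP-hard to decide, given $N$ and three permutations of $\{1,\ldots,N\}$,
whether they form a tile of $\Sym(N)$.
\end{theorem}

Every tile of $\Z^2$ has a periodic tiling \cite{Bhattacharya}.
Greenfeld--Tao found an aperiodic tile of $\Z^d$ for large $d$
\cite{GTcounter} and proved undecidability when $d$ is part of the input
\cite{GTmono}. An aperiodic tile of $\Z^3$ is given in \cite{OpenAI}. These
tiles are very large, and their cardinalities are necessarily composite. The
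closest nonabelian result is \cite[Theorem~11.2]{GTtwo}. It uses symmetric
groups to encode an undecidable problem by one tile, which tiles a prescribed
subset $\Z^2\times E_0$ of a group $\Z^2\times K$. Tiling by a tromino is
undecidable when a periodic region is part of the input \cite{Tromino}. In our
theorems the region is the whole group. We know of no earlier aperiodic tile
of prime cardinality in a virtually abelian group.

Greenfeld--Tao ask how few prime factors the cardinality of an aperiodic tile
can have \cite[Question~10.4]{GTcounter}. Theorem~\ref{thm:three} answers the
virtually abelian form of this question. It does not settle the question in
$\Z^d$, where Tan--Zhang \cite{TanZhang} prove periodicity for the
cardinalities $2p$ and $9$. In particular, we do not decide the case $p^2$ in
$\Z^d$.

Section~\ref{sec:prelim} collects the auxiliary results, and
Section~\ref{sec:classification} proves the classification on which both
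constructions rest. Theorems~\ref{thm:three} and~\ref{thm:finite} are proved in
Section~\ref{sec:three}, and Theorem~\ref{thm:plane} in
Section~\ref{sec:plane}.

\section{Preliminary lemmas}\label{sec:prelim}

We begin with two elementary facts about tiles. We then put the domino problem
in a convenient form and prove a generation lemma for perfect groups.

\begin{lemma}\label{lem:subgroup}
Let $H\leq G$, let $A\subset H$ be finite and nonempty, and let $k\geq1$. Then
$A\times\Z_k$ is a tile of $G\times\Z_k$ if and only if $A$ is a tile of $H$.
If $A\times\Z_k$ has a periodic tiling, then $A$ has a periodic tiling in $H$.
\end{lemma}

\begin{proof}
A tiling of $A\times\Z_k$ projects bijectively to a tiling $T$ of $A$ in $G$,
and $T\cap H$ is a tiling in $H$. Both operations preserve periodicity.
Conversely, if $T$ is a tiling in $H$ and $R$ is a set of representatives of
the left cosets of $H$, then $RT\times\{0\}$ is a tiling of $A\times\Z_k$.
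\end{proof}

\begin{lemma}\label{lem:two}
A tile with at most two points in a finitely generated virtually abelian group
$G$ has a periodic tiling.
\end{lemma}

\begin{proof}
A singleton has the tiling $G$. Right translation of a tile preserves its
tilings, so let $A=\{1,a\}$. A tiling satisfies $Ta=G\setminus T$, so the order
of $a$ is even or infinite. Let $L$ be a free abelian normal subgroup of finite
index. If $a$ has finite order, it has the same order in $G/L$. Otherwise some
power of $a$ lies in $L\setminus2^jL$ for some $j$. In either case $a$ has even
order in a finite quotient. In that quotient choose alternate points of each
left coset of $\langle a\rangle$. Their inverse image is a periodic tiling.
\end{proof}

Let $\Lambda$ be either $\{0\}$ or $\Z^2$, and let $e_1,e_2$ be the standard
basis of $\Z^2$. Let $V$ be a finite set of \emph{types}, with an involution
$a\mapsto\bar a$ that has no fixed points and with distinguished types $\ze$
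and $\on=\bar\ze$. Write $a^u$ for $(a,u)\in V\times\Lambda$, call $u$ its
\emph{offset}, and abbreviate $a^0$ to $a$. A \emph{clause} is an ordered
triple of elements of $V\times\Lambda$.

A \emph{clause system} over $\Lambda$ is a finite list $\mathcal C$ of clauses,
with repetitions allowed. We require that, for each $a\in V$, it contain four
separate entries
\begin{equation}\label{eq:standard}
(a,\bar a,\ze),\quad(a,\bar a,\ze),\quad(a,\ze,\bar a),\quad(a,\ze,\bar a).
\end{equation}
When $\Lambda=\Z^2$, it must also contain
\begin{equation}\label{eq:shifted}
(\ze^{e_1},\on,\ze),\qquad(\ze^{e_2},\on,\ze).
\end{equation}
A \emph{solution} is a function $X:V\times\Lambda\to\{0,1\}$ such that
\[
X(\ze,y)=0,\qquad X(a_0,y+u_0)+X(a_1,y+u_1)+X(a_2,y+u_2)=1
\]
for all $y\in\Lambda$ and all clauses $(a_0^{u_0},a_1^{u_1},a_2^{u_2})$. The
required clauses say only that $X(\bar a,y)=1-X(a,y)$. A solution is
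\emph{periodic} if it is invariant under a subgroup of finite index in
$\Lambda$. For $\Lambda=\{0\}$, solvability is the one-in-three satisfiability
problem, which is NP-complete \cite{Schaefer}.

We use two results on Wang tiles. Berger \cite{Berger} constructed a finite set
of Wang tiles that tiles the plane but has no periodic tiling. The second
result is due to Aubrun--Sablik \cite{AubrunSablik} and
Durand--Romashchenko--Shen \cite{DRS}. Suppose that $Y\subset\{0,1\}^{\Z}$ is
defined by a recursively enumerable set of forbidden words. Then there is a
finite set of Wang tiles, each marked $0$ or $1$, whose tilings have as their
arrays of marks exactly the arrays $(i,j)\mapsto\varepsilon_i$ with
$\varepsilon\in Y$.

\begin{lemma}\label{lem:family}
There is a clause system $\mathcal C(u)$ over $\Z^2$, whose offsets are $0$,
$e_1$, $e_2$ and a parameter $u\in\Z^2$, with the following properties. It has
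no periodic solution for any $u$, and no algorithm decides from $u$ whether it
has a solution.
\end{lemma}

\begin{proof}
Define $Y$ by forbidding the words $10^r1^s0$ and $01^r0^s1$ for distinct
$r,s\geq1$, and the word $10^{2^e}1$ whenever the $e$th Turing machine halts on
empty input. Let $k=2^e$. If this machine does not halt, the periodic sequence
with block $0^k1^k$ belongs to $Y$ and satisfies
\begin{equation}\label{eq:anti}
\varepsilon_{i+k}\neq\varepsilon_i\qquad(i\in\Z).
\end{equation}
Conversely, a sequence in $Y$ satisfying \eqref{eq:anti} is periodic and
nonconstant, so all its runs have one length $r$. By \eqref{eq:anti}, $k$ is an
odd multiple of $r$. Hence $r=k$, and the machine does not halt.

Superimpose the Wang tiles for $Y$ and Berger's tiles, and number the resulting
tiles $1,\ldots,s$. Forbid the pairs that do not match at displacement $e_1$ or
$e_2$, and the pairs with equal marks at displacement $u$. No allowed array is
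periodic. For $u=(2^e,0)$, an allowed array exists exactly when the $e$th
machine does not halt.

Introduce types $x_1,\ldots,x_s$ and $z_1,\ldots,z_{s-1}$, and put $z_0=\ze$
and $z_s=\on$. The clauses $(z_{i-1},x_i,\bar z_i)$, for $1\leq i\leq s$, say
that the $z_i$ are the partial sums of the $x_i$ and that exactly one $x_i$ has
value $1$ at each site. For each pair $(i,j)$ forbidden at displacement $d$,
add the clause $(x_i,x_j^d,z)$ with a new type $z$. Adjoin complementary types
and the required clauses. The solutions now correspond to the allowed arrays,
compatibly with translations.
\end{proof}

For a group $Q$ and $b\in Q^{\Z_m}$, define the shifts $b_j(i)=b(i+j)$. The
next proof combines a Sidon set with the standard commutator argument for
subgroups of a product of perfect groups.

\begin{lemma}\label{lem:generation}
Let $Q$ be a perfect group with $k\geq1$ generators, and let $m\geq50k^3$.
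There is $b\in Q^{\Z_m}$ such that the elements $bb_j^{-1}$, $j\in\Z_m$,
generate $Q^{\Z_m}$.
\end{lemma}

\begin{proof}
Let $S=\{4ki^2+i:1\leq i\leq2k\}\subset[0,m/2)$. A nonzero difference
$4k(i^2-j^2)+(i-j)$ determines $i-j$ by reduction modulo $4k$, and then
determines $i+j$. Thus, for each $\delta\neq0$ in $\Z_m$, at most one $d\in S$
has $d+\delta\in S$. Let $b$ list each generator twice on $S$ and equal $1$
elsewhere.

The group $L$ generated by the $bb_j^{-1}$ is also generated by all
$b_db_l^{-1}$, so it is invariant under shifts. For $\delta\neq0$, consider its
normal subgroup $L_\delta=\{x\in L:x(\delta)=1\}$. Given a generator $a$, choose
$d\in S$ with $b(d)=a$ and $d+\delta\notin S$, and choose $l$ with
$l,l+\delta\notin S$. Then $b_db_l^{-1}$ lies in $L_\delta$ and has value $a$
at $0$. Hence evaluation at $0$ maps $L_\delta$ onto $Q$.

If two normal subgroups of $L$ map onto $Q$, their commutator maps onto
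$[Q,Q]=Q$ and lies in their intersection. Therefore
$\bigcap_{\delta\neq0}L_\delta$ maps onto $Q$. So $L$ contains the factor at
$0$, and by shifting it contains every factor.
\end{proof}

\section{Classification of the invariant tilings}\label{sec:classification}

Fix a clause system $\mathcal C$ over $\Lambda$ and a finite abelian group $P$
with three distinct elements $s_0=0,s_1,s_2$. The elements of
$\Omega=\mathcal C\times P$ are called \emph{slots}. For
$c=(a_0^{u_0},a_1^{u_1},a_2^{u_2})$, give the slot $(c,s_j)$ type $a_j$ and
offset $u_j$. Give the other slots of $c$ type $\ze$ and offset $0$. We call
$(c,0)$ the \emph{first slot} of $c$, and write $v(\omega)$ and $u(\omega)$ for
the type and offset of $\omega$. By \eqref{eq:standard}, there are at least
four slots of each type.

Let $G(\Omega)\cong\Lambda^\Omega\rtimes\Sym(\Omega)$ be the group of
permutations of $\Omega\times\Lambda$ that commute with translation of the
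second coordinate. All permutations act on the right. Let $W\leq\Sym(\Omega)$
be the group of permutations that preserve types. Define
$\kappa(\omega,y)=(v(\omega),y)$, and define an injective homomorphism
$\rho:P\to G(\Omega)$ by
\[
\bigl((c,t),y\bigr)\rho(s)=\bigl((c,t+s),\,y-u(c,t)+u(c,t+s)\bigr).
\]
A function $X:V\times\Lambda\to\{0,1\}$ is a solution if and only if
\begin{equation}\label{eq:solution}
\sum_{s\in P}X\bigl(\kappa(z\rho(s))\bigr)=1\qquad(z\in\Omega\times\Lambda).
\end{equation}
Indeed, for the clause $(\ze,\on,\ze)$ this identity reads
$(|P|-1)X(\ze,y)+X(\on,y)=1$, which forces $X(\ze,y)=0$. The remaining
identities are then the clause equations.

We regard $g\in G(\Omega)$ as a placement of labels. If $(i,0)g=(\omega,y)$,
the \emph{label} $i\in\Omega$ occupies the slot $\omega$ and has
\emph{position} $y$. Let $G_0$ be the subgroup in which the positions sum to
zero. It contains $W$ and $\rho(P)$.

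The following proposition says that a $W$-invariant tiling of $\rho(P)$ reads a
single label. It is a dictatorship test in the sense of \cite{BGS}. For
$\Lambda=\{0\}$, the last part of its proof is a case of the classification of
Boolean functions of degree one on the multislice by Filmus--Ihringer
\cite{FilmusIhringer}.

\begin{proposition}\label{prop:classification}
Suppose that $T\subset G(\Omega)$ satisfies $TW=T$ and
\begin{equation}\label{eq:line}
\sum_{s\in P}1_T(g\rho(s))=1\qquad(g\in G(\Omega)).
\end{equation}
Then there are a label $o$ and a solution $X$ of $\mathcal C$ such that
\begin{equation}\label{eq:dictator}
1_T(g)=X\bigl(\kappa((o,0)g)\bigr)\qquad(g\in G_0).
\end{equation}
If $T$ is periodic, then so is $X$.
\end{proposition}

\begin{proof}
The \emph{state} of $g\in G_0$ is the map $\phi(i)=\kappa((i,0)g)$, which
records the type and position of each label. The states are the maps
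$\Omega\to V\times\Lambda$ in which each type $a$ occurs $|v^{-1}(a)|$ times and
the positions sum to zero. An element with a given state is obtained by placing
the labels bijectively, in any way, on slots of their types. These elements form
one coset $gW$. Hence $1_T(g)=f(\phi)$ for a function $f$ on states with values
in $\{0,1\}$.

A \emph{move} on a pair of labels either keeps or exchanges their types, and
replaces their positions by any two positions with the same sum. It leaves the
other labels unchanged. Two states that agree outside a set of labels are
connected by moves on pairs in that set. We first arrange the types and then
correct the positions one at a time.

We first show that a move on two labels $i,j$ of type $\ze$ preserves $f$. There
is nothing to prove if $\Lambda=\{0\}$. Otherwise let $e\in\{e_1,e_2\}$, and
consider the clauses $c=(\ze^e,\on,\ze)$ and $c'=(\ze,\on,\ze)$. Choose $g$ with
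the given state such that
\[
(i,0)g=((c,0),y_i),\qquad(j,0)g=((c',0),y_j).
\]
Let $g'$ agree with $g$ on the other labels and satisfy
\[
(i,0)g'=((c',0),y_i-e),\qquad(j,0)g'=((c,0),y_j+e).
\]
For every $s\neq0$, the elements $g\rho(s)$ and $g'\rho(s)$ have the same state.
By \eqref{eq:line}, $1_T(g)=1_T(g')$. These transfers and their inverses
generate all moves on $i,j$.

Next take a state $\phi^{00}$ and two moves on disjoint pairs $\{i,j\}$ and
$\{k,l\}$. Let $\phi^{10}$, $\phi^{01}$ and $\phi^{11}$ result from the first
move, the second move and both moves, respectively. We claim that
\begin{equation}\label{eq:square}
f(\phi^{00})-f(\phi^{10})-f(\phi^{01})+f(\phi^{11})=0.
\end{equation}
By \eqref{eq:standard}, there is $g^{00}$ with state $\phi^{00}$ that places
$i,j$ on first slots of clauses of the form $(a,\bar a,\ze)$, and $k,l$ on first
slots of clauses of the form $(a,\ze,\bar a)$. Let $g^{\alpha\beta}$ have state
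$\phi^{\alpha\beta}$ and use the same slots, except that two labels exchange
slots when they exchange types. If $s\notin\{0,s_1\}$, the labels $i,j$ have
type $\ze$ in $g^{\alpha\beta}\rho(s)$, with the same positions as in
$g^{\alpha\beta}$. By the preceding paragraph, $1_T(g^{\alpha\beta}\rho(s))$ is
then independent of $\alpha$. For $s=s_1$, the same reasoning with $k,l$ shows
that it is independent of $\beta$. In the alternating sum of the four equations
\eqref{eq:line}, only the terms with $s=0$ remain. This proves
\eqref{eq:square}.

By \eqref{eq:square} and the connectedness noted above, the change in $f$ caused
by a move on $\{i,j\}$ depends only on the old and new values at $i$ and $j$.
Call the pair \emph{active} if some move on it changes $f$. Suppose that two
disjoint pairs are active, through moves that change $f$ by
$\delta,\delta'\in\{1,-1\}$. Some state has all four of their old values,
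because each type occurs at least four times and a fifth label can balance the
positions. Then $f$ takes values $x$, $x+\delta$, $x+\delta'$ and
$x+\delta+\delta'$. Two of these differ by $2$, which is impossible. Thus any
two active pairs intersect.

A move on $\{i,j\}$ is a composition of moves on $\{i,k\}$ and $\{j,k\}$, for
any third label $k$. Hence the inactive pairs define an equivalence relation on
the labels. If every class omitted at least two labels, there would be two
disjoint active pairs. Indeed, we could match two labels of a largest class with
two labels outside it, or take any four labels if all classes were singletons.
So there is a label $o$ such that all pairs avoiding $o$ are inactive. It
follows that $f(\phi)=X(\phi(o))$ for a function $X:V\times\Lambda\to\{0,1\}$,
which is \eqref{eq:dictator}. Every $z\in\Omega\times\Lambda$ equals $(o,0)g$
for some $g\in G_0$, so \eqref{eq:line} gives \eqref{eq:solution}.

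Finally, a periodic $T$ is invariant under left multiplication by
$(M\Lambda)^\Omega$ for some $M\geq1$. This allows us to add $My$ to the
position of $o$ and $-My$ to that of another label, for any $y\in\Lambda$. By
\eqref{eq:dictator}, $X$ is invariant under $M\Lambda$.
\end{proof}

To obtain the hypothesis $TW=T$ from a tile, we use several copies of $\Omega$.
Define
\[
Q=\prod_{a\in V}\Alt\bigl(v^{-1}(a)\times\{1,2\}\bigr).
\]
Each factor has degree at least eight, so $Q$ is perfect. Take $m$ and $b$ as in
Lemma~\ref{lem:generation}. For a finite set $E$ with a distinguished element
$0$, put
\begin{equation}\label{eq:copies}
\tO=\Omega\times\{1,2\}\times\Z_m\times E.
\end{equation}
The points with last coordinate $\xi$ form \emph{layer} $\xi$. Extend $v$ and
$\kappa$ by ignoring the new coordinates. Embed $G(\Omega)$ in $G(\tO)$ by
letting it fix those coordinates. The group $Q^{\Z_m\times E}$ acts on $\tO$,
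with one factor on each copy of $\Omega\times\{1,2\}$. Two copies of a
permutation form an even permutation, so
\begin{equation}\label{eq:contains}
W\leq Q^{\Z_m\times E}.
\end{equation}
Let $\tau\in\Sym(\tO)$ add $1$ to the coordinate in $\Z_m$. Let $\beta$ act as
$b$ on layer $0$ and trivially on the other layers. Both permutations preserve
types, and
\begin{equation}\label{eq:gamma}
\gamma_j=\beta\tau^j\beta^{-1}\tau^{-j}
\end{equation}
acts as $bb_j^{-1}$ on layer $0$ and trivially elsewhere. Thus the $\gamma_j$
generate the group $Q^{\Z_m}$ on layer $0$.

\section{Tiles of prime-power cardinality}\label{sec:three}

Let $q\geq3$ be a prime power. Take $P=\F_q$ and $E=\F_{q^2}$ in
Section~\ref{sec:classification}, and choose $m$ coprime to $q^2-1$. For
$\xi\in E$, let $\eta(\xi)\in\Sym(\tO)$ add $\xi$ to the last coordinate. Let
$\theta$ multiply that coordinate by a generator of $E^\times$. These
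permutations commute with $\tau$ and with $\rho(P)$. Moreover, $\theta$ commutes
with $\beta$, since it fixes layer $0$. Define
\begin{equation}\label{eq:tile}
\pi(t)=\rho(t)\eta(t),\qquad w=\theta\beta\tau\beta^{-1},\qquad
A=\{w\}\cup\{\pi(t):t\in\F_q^\times\}.
\end{equation}
Thus $A$ is the subgroup $\pi(\F_q)$ with its identity replaced by $w$. It has
$q$ elements, since only $w$ changes the coordinate in $\Z_m$.

\begin{proposition}\label{prop:reduction}
The set $A$ is a tile of $G(\tO)$ if and only if $\mathcal C$ has a solution. If
$A$ has a periodic tiling, then $\mathcal C$ has a periodic solution.
\end{proposition}

\begin{proof}
Let $X$ be a solution. Fix $z\in\tO\times\Lambda$ and put
$T=\{g:X(\kappa(zg))=1\}$. The permutations $w$ and $\eta(t)$ preserve $\kappa$,
so \eqref{eq:tiling} follows from \eqref{eq:solution}.

Conversely, let $T$ be a tiling of $A$, and consider the group
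$I=\{h\in G(\tO):Th=T\}$. We show in turn that $I$ contains $w$, $\eta(E)$ and
$W$.

Suppose that $x,x\pi(t)\in T$ with $t\neq0$. Since $q\geq3$, there is
$s\notin\{0,-t\}$ in $\F_q$. Then $x\cdot\pi(t+s)=x\pi(t)\cdot\pi(s)$ is covered
twice. Thus $T$ is disjoint from every $T\pi(t)$ with $t\neq0$, and
$T\subset Tw$. As $w$ has finite order, $w\in I$. The tiling equation becomes
\begin{equation}\label{eq:pi}
\sum_{t\in\F_q}1_T(g\pi(t))=1\qquad(g\in G(\tO)).
\end{equation}
The commuting elements $\theta$ and $\sigma=\beta\tau\beta^{-1}$ have coprime
orders $q^2-1$ and $m$. Both are therefore powers of $w$ and belong to $I$.

If $\theta^j$ is multiplication by $\nu$, then
$\theta^{-j}\pi(t)\theta^j=\rho(t)\eta(\nu t)$. Applying \eqref{eq:pi} at
$g\theta^{-j}$ gives
\begin{equation}\label{eq:slopes}
\sum_{t\in\F_q}1_T\bigl(g\rho(t)\eta(\nu t)\bigr)=1
\qquad(g\in G(\tO),\ \nu\in E^\times).
\end{equation}
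Fix $g\in T$ and let
\[
S=\{(t,\xi)\in\F_q\times E:g\rho(t)\eta(\xi)\in T\}.
\]
By \eqref{eq:slopes}, $S$ meets each coset of $\{(t,\nu t):t\in\F_q\}$ exactly
once, for every $\nu\neq0$. Hence $|S|=q^2$, and no two points of $S$ differ in
both coordinates. The second property makes one coordinate constant on $S$. It
must be the first coordinate, because $|S|>q$. Since $(0,0)\in S$, we obtain
$S=\{0\}\times E$. Thus $\eta(E)\leq I$.

By \eqref{eq:gamma}, $\sigma^j=\gamma_j\tau^j$. For $\xi\neq0$, the group $I$
therefore contains
\[
\sigma^j\eta(-\xi)\sigma^{-j}\eta(\xi)
=\gamma_j\cdot\eta(-\xi)\gamma_j^{-1}\eta(\xi).
\]
The second factor on the right is supported on layer $\xi$. As $j$ varies, these
elements generate a subgroup $I_\xi$ of $Q^{\Z_m\times E}$ that is supported on
layers $0$ and $\xi$ and induces all of $Q^{\Z_m}$ on layer $0$. For distinct
nonzero $\xi,\xi'$, the commutator $[I_\xi,I_{\xi'}]$ is supported on layer $0$.
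It equals $Q^{\Z_m}$ there, since $Q$ is perfect. Conjugation by $\eta(E)$ gives
$Q^{\Z_m\times E}\leq I$, and \eqref{eq:contains} gives $W\leq I$.

Since $\eta(t)\in I$, we may replace $\pi(t)$ by $\rho(t)$ in \eqref{eq:pi}. So
$T\cap G(\Omega)$ satisfies the hypotheses of
Proposition~\ref{prop:classification}, and it is periodic if $T$ is. That
proposition supplies the required solution.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
Write $n=qk$, where $q$ is an odd prime or $q=4$. Apply \eqref{eq:tile} to the
systems $\mathcal C(u)$ of Lemma~\ref{lem:family}. The set $\tO$ and the
permutation $w$ do not depend on $u$, and the resulting set $A(u)$ is computable
from $u$. For $D\geq2|\tO|+k$, the group $G(\tO)\times\Z_k$ embeds in
$\Gamma_D$. By Lemma~\ref{lem:subgroup} and Proposition~\ref{prop:reduction},
the $n$-point set $A(u)\times\Z_k$ has no periodic tiling in $\Gamma_D$, and it
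is a tile exactly when $\mathcal C(u)$ has a solution. This condition is
undecidable, so in particular it holds for some $u$. This proves both numbered
statements. The last assertion is Lemma~\ref{lem:two}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
Take $\Lambda=\{0\}$ and $q=3$, so that $G(\tO)=\Sym(\tO)$. The group $Q$ is
generated by an explicit list of at most $2|\Omega|$ cycles of length three. We
may therefore choose an odd $m=O(|\Omega|^3)$, and the proof of
Lemma~\ref{lem:generation} gives $b$ explicitly. The three permutations in
\eqref{eq:tile} are thus computed from $\mathcal C$ in polynomial time.
Proposition~\ref{prop:reduction} reduces one-in-three satisfiability to the
stated problem.
\end{proof}

\begin{remark}
The simplex $\Delta=\{x:0\leq x_1\leq\cdots\leq x_D\leq1\}$ is a fundamental
domain for $\Gamma_D$. If $A\subset\Gamma_D$ is an aperiodic tile with three
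points, then $A\Delta$ is a union of three congruent simplices. Its images under
$\Gamma_D$ tile $\mathbb{R}^D$, and no such tiling is invariant under a subgroup
of finite index in $\Z^D$.
\end{remark}

\section{Tiles in rank two}\label{sec:plane}

In Section~\ref{sec:three}, each label has its own position. To obtain rank two,
we apply Proposition~\ref{prop:classification} separately at each site of
$\Z^2$, and use eleven elements of the tile to compare different sites.

Put $u_1=e_1$, $u_2=e_2$ and $u_3=u$. In $\mathcal C(u)$, replace each entry
$a^{u_j}$ by a new type $a'$, and call $(a,j,a')$ a \emph{link}. Adjoin the
complementary types and their required clauses. For each link, add two further
clauses
\begin{equation}\label{eq:link-clauses}
c=(a,\bar a,\ze),\qquad c'=(a',\bar a',\ze),
\end{equation}
reserved for that link. This gives a clause system $\mathcal D$ over $\{0\}$
that does not depend on $u$. The solutions of $\mathcal C(u)$ correspond to the
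families $(X_y)_{y\in\Z^2}$ of solutions of $\mathcal D$ such that
\begin{equation}\label{eq:link}
X_{y+u_j}(a)=X_y(a')\qquad\text{for all $y$ and all links $(a,j,a')$}.
\end{equation}
No such family is periodic.

Fix $n\geq31$. Apply the notation of Section~\ref{sec:classification} to
$\mathcal D$, with $P=\Z_n$, $s_1=1$, $s_2=2$ and $E=\{0\}$. Consider the table
whose rows are the slots $\omega\in\Omega$, whose columns are $t=0,\ldots,10$,
and whose entries are $v(\omega\rho(t))$. For a clause $c=(a_0,a_1,a_2)$, the
nine rows $(c,r)$ with $-8\leq r\leq0$ contain all three entries of $c$. We call
them \emph{full rows}. The rows with $r=2,1,-9,-10$ contain, respectively, the
entries $a_2$; $a_1,a_2$; $a_0,a_1$; and $a_0$. All other entries in the rows of
$c$ are $\ze$.

We form a new table. In the four partial rows of $c$, put these entries in
columns $0$ and $1$ as follows:
\[
\begin{array}{c|cccc}
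r&2&1&-9&-10\\ \hline
\text{column }0&a_2&a_1&a_0&\ze\\
\text{column }1&\ze&a_2&a_1&a_0
\end{array}
\]
Divide the other columns into the blocks $B_j=\{3j-1,3j,3j+1\}$, for $j=1,2,3$.
Assign three full rows of $c$ to each block, and write the three cyclic shifts
of $(a_0,a_1,a_2)$ in that block, one in each of these rows. Put $\ze$
everywhere else. In both tables, each column contains the entries $a_0,a_1,a_2$
and $n-3$ further entries $\ze$ in the rows of $c$.

Next consider a link $(a,j,a')$, with its clauses \eqref{eq:link-clauses}. Let
$\omega$ be the row of $c$ that has $(a,\bar a,\ze)$ in $B_j$, and let
$\omega'=(c',-9)$. Exchange the entries of these two rows in column $1$ and in
column $3j$. Apart from entries $\ze$, these \emph{link rows} now read
\begin{equation}\label{eq:link-rows}
\begin{aligned}
\omega&:\quad\bar a'\text{ in column }1,\quad a\text{ in column }3j-1,\\
\omega'&:\quad a'\text{ in column }0,\quad\bar a\text{ in column }3j.
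\end{aligned}
\end{equation}

Each column of the final table contains each type $a$ exactly $|v^{-1}(a)|$
times. For $0\leq t\leq10$, we can therefore choose $h_t\in\Sym(\Omega)$ such
that $v(\omega h_t)$ is the entry in row $\omega$ and column $t$, for every
$\omega$. For the other $t\in\Z_n$, define
\[
h_t=
\begin{cases}
\rho(t)\tau,&t\in\{-2,12\},\\
\rho(t)\beta,&t\in\{-1,11\},\\
\rho(t),&t\in U=\Z_n\setminus\{-2,\ldots,12\}.
\end{cases}
\]
Put $d_t=u_j$ for $t\in B_j$, and $d_t=0$ otherwise. Our tile is
\[
A(u)=\{(d_t,h_t)^{-1}:t\in\Z_n\}\subset\Z^2\times\Sym(\tO).
\]
Let $c_*=(\on,\ze,\ze)$ be one of the clauses \eqref{eq:standard}. For each slot
$\omega$ of $c_*$, exactly one $h_t$ sends the copies of $\omega$ to slots of
type $\on$, and every $t\in\Z_n$ arises in this way. So the $h_t$ are distinct
and $|A(u)|=n$. The tiling equation is
\begin{equation}\label{eq:plane}
\sum_{t\in\Z_n}1_T(y+d_t,gh_t)=1\qquad(y\in\Z^2,\ g\in\Sym(\tO)).
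\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:plane}]
Suppose first that $(X_y)$ is a family of solutions of $\mathcal D$ satisfying
\eqref{eq:link}. Fix $o\in\tO$ and let $T=\{(y,g):X_y(v(og))=1\}$. Let $\omega$
be the first coordinate of $og$. The term of \eqref{eq:plane} with
$t\notin\{0,\ldots,10\}$ is $X_y(v(\omega\rho(t)))$. We claim that the other
eleven terms have sum $\sum_{t=0}^{10}X_y(v(\omega\rho(t)))$. For a link row
both sums equal $1$, by \eqref{eq:link} and \eqref{eq:link-rows}. For any other
full row both equal $1$, since $X_y$ and $X_{y+u_j}$ are solutions. In each
remaining row the entries have only been moved to columns $0$ and $1$, where
$d_t=0$. Thus \eqref{eq:plane} follows from \eqref{eq:solution}.

Conversely, let $T$ be a tiling. Since $|U|=n-15>n/2$, we have $U-U=\Z_n$. By
\eqref{eq:plane}, $T$ meets each coset $\{y\}\times g\rho(P)$ at most once. Call
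$y$ \emph{defective} if $T$ misses one of these cosets. Summing \eqref{eq:plane}
over all $g$ and all $y$ in an $R\times R$ square shows that $T$ has
$R^2|\Sym(\tO)|/n+O(R)$ points over that square. The square therefore contains
$O(R)$ defective sites. If $T$ is periodic, there are none. In general there are
arbitrarily large squares without defective sites, and we replace $T$ by a limit
of its translates. We may thus assume that $T$ meets every coset
$\{y\}\times g\rho(P)$ exactly once.

Let $(y,g)\in T$, and choose $\delta\in\Z_n$ with
$(y,g\tau^{-1}\rho(\delta))\in T$. For $t\in\{-2,12\}$, apply \eqref{eq:plane}
at $(y,g\tau^{-1}\rho(-t))$. The term with index $t$ equals $1$. If
$t+\delta\in U$, the term with index $t+\delta$ also equals $1$, which is
impossible. So $-2+\delta$ and $12+\delta$ both have representatives in
$\{-2,\ldots,12\}$. Their difference is congruent to $14$ modulo $n$, and
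$n>28$, so $\delta=0$. Hence $T$ is invariant under right multiplication by
$\tau$. We may now replace $h_t$ by $\rho(t)$ in \eqref{eq:plane} for
$t\in\{-2,12\}$. The same argument with the interval $\{-1,\ldots,11\}$ proves
invariance under $\beta$, and we make the same replacement for $t\in\{-1,11\}$.
By \eqref{eq:contains} and \eqref{eq:gamma}, $T$ is invariant under $W$.

Proposition~\ref{prop:classification}, with $\Lambda=\{0\}$, now gives labels
$o_y\in\Omega$ and solutions $X_y$ of $\mathcal D$ such that
\[
1_T(y,g)=X_y(v(o_yg))\qquad(g\in\Sym(\Omega)).
\]
For these $g$, equation \eqref{eq:plane} takes the form
\begin{equation}\label{eq:blocks}
R_y(o_yg)+\sum_{j=1}^3S_{y,j}(o_{y+u_j}g)=1,\qquad
S_{y,j}(\omega)=\sum_{t\in B_j}X_{y+u_j}(v(\omega h_t)),
\end{equation}
where $R_y$ collects the terms outside the three blocks.

Suppose that $i=o_{y+u_j}$ differs from $o_y$. Choose a label $i'$ different
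from the four labels in \eqref{eq:blocks}. Let $\omega$ be a row of $c_*$ with
its entry $\on$ in $B_j$, and let $\omega'=(c_*,2)$, whose table entries are all
$\ze$. Take $g$ with $ig=\omega$ and $i'g=\omega'$, and then exchange these two
images. The $j$th block term in \eqref{eq:blocks} drops from $1$ to $0$. The
term $R_y$ is unchanged. So are the other block terms, because $S_{y,l}$
vanishes on both rows for $l\neq j$. This contradiction shows that
$o_{y+u_j}=o_y$. Since $u_1$ and $u_2$ generate $\Z^2$, all $o_y$ equal one
label $o$.

Finally, let $og$ be the first row in \eqref{eq:link-rows}. It is a full row, so
the terms outside the table vanish. Equation \eqref{eq:blocks} becomes
$X_y(\bar a')+X_{y+u_j}(a)=1$, which is \eqref{eq:link}. If $T$ is periodic, so
is the family $(X_y)$.

We have shown that $A(u)$ has no periodic tiling and is a tile exactly when
$\mathcal C(u)$ has a solution. The permutations $h_t$ do not depend on $u$.
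Lemmas~\ref{lem:subgroup} and~\ref{lem:family} complete the proof for every
$N\geq|\tO|$.
\end{proof}

\end{document}
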